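\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathtt{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The Pressure Metric with Cusps]{The Pressure Metric on the Margulis Multiverse with Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypothesis ``without cusps'' from Ghosh's theorem on the pressure metric for three dimensional Margulis spacetimes. On the moduli space of all Margulis spacetimes the pressure form is smooth, and it is positive definite on the constant entropy sections, also in the directions which open the cusps. It is analytic as long as the cusps are kept. Across the cusps it is not analytic: its Gevrey order is exactly two.
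\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a free group of finite rank $d\geq2$. A \emph{Margulis spacetime} is the quotient of $\R^3$ by a proper affine action of $\Gamma$. The first examples are due to Margulis \cite{Mar}. By Fried--Goldman \cite{FG}, such an action is conjugate to a homomorphism
\[\rho=(\mathtt L_\rho,\mathtt u_\rho):\Gamma\longrightarrow\mathsf G:=\mathsf{SO}(2,1)\ltimes\R^3\]
with discrete and faithful linear part $\mathtt L_\rho$. The linear part uniformizes a hyperbolic surface, and Drumm \cite{D} showed that this surface may have cusps.

The Margulis invariants $\alpha_\rho(\gamma)$, which are the signed lengths of the closed spacelike geodesics, all have the same sign. Replacing $\mathtt u_\rho$ by $-\mathtt u_\rho$ if necessary, we take them positive. We write $\M$ for the space of conjugacy classes of all such $\rho$, and $\mathcal M\subset\M$ for the subset without cusps. Non-orientable surfaces are allowed.

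Let $R_T(\rho)$ be the set of primitive hyperbolic conjugacy classes with $\alpha_\rho(\gamma)\leq T$. The \emph{entropy}, the \emph{intersection} and the \emph{pressure form} are given by
\begin{gather*}
h(\rho)=\lim_{T\to\infty}\frac{\log\#R_T(\rho)}{T},\qquad
I(\rho,\tilde\rho)=\lim_{T\to\infty}\frac1{\#R_T(\rho)}\sum_{[\gamma]\in R_T(\rho)}\frac{\alpha_{\tilde\rho}(\gamma)}{\alpha_\rho(\gamma)},\\
J(\rho,\tilde\rho)=\frac{h(\tilde\rho)}{h(\rho)}I(\rho,\tilde\rho),\qquad
\PP_\rho=\mathsf D^2_{\tilde\rho}J(\rho,\tilde\rho)\big|_{\tilde\rho=\rho}.
\end{gather*}
We use $I$ only near the diagonal, and we leave out of the sum the finitely many classes which are parabolic for $\tilde\rho$.

Ghosh \cite{Gh1} proved that $\PP$ is an analytic Riemannian metric on each level set $\mathcal M_k$ of $h$ in $\mathcal M$, for linear parts in $\mathsf{SO}^0(2,1)$. He called these level sets \emph{Margulis multiverses}. In \cite{Gh2} he extended the theorem to $\mathsf{SO}^0(n+1,n)\ltimes\R^{2n+1}$. Both papers need an Anosov linear part, which excludes cusps. We treat dimension three with no hypothesis on the linear part.

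\begin{theorem}\label{A}
The space $\M$ is an analytic manifold with corners of dimension $6d-6$, whose stratum of codimension $j$ consists of the spacetimes with $j$ cusps. The entropy and the pressure form are well defined and $C^\infty$ on $\M$, and they are analytic along each stratum. At every point $\PP$ is positive semidefinite, and its kernel is the line tangent to the rescaling $t\mapsto(\mathtt L_\rho,t\mathtt u_\rho)$.

Consequently, for every $k>0$ the pressure form makes $\M_k:=h^{-1}(k)$ a smooth Riemannian manifold with corners, whose strata are analytic Riemannian manifolds.
\end{theorem}

In particular $(\mathcal M_k,\PP)$ is incomplete, and every spacetime with cusps in $\M_k$ lies at finite distance from it. One would like to replace ``smooth'' by ``analytic'', as in \cite{Gh1}. This is impossible, and we determine the exact regularity. A smooth function or tensor is of \emph{Gevrey class} $g\geq1$ if its derivatives of order $k$ are locally bounded by $C^{k+1}(k!)^g$. Class one means analytic up to the boundary. We always use the analytic structure of the character variety.

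\begin{theorem}\label{B}
The entropy and the pressure form are of Gevrey class $2$ on $\M$. If $\rho$ has a cusp, then neither of them is of Gevrey class $g<2$ on any neighborhood of $\rho$.
\end{theorem}

Along the way we count closed geodesics.

\begin{theorem}\label{C}
For every $\rho\in\M$ we have $0<h(\rho)<\infty$ and
\[\#R_T(\rho)\sim\frac{e^{h(\rho)T}}{h(\rho)T}.\]
\end{theorem}

Pressure metrics on deformation spaces go back to Bridgeman--Taylor \cite{BT} and McMullen \cite{McM}. The definition through $J$ is that of Bridgeman--Canary--Labourie--Sambarino \cite{BCLS}. For semisimple groups, cusps were treated by Kao \cite{Kao}, Bray--Canary--Kao \cite{BCK} and Bray--Canary--Kao--Martone \cite{BCKM}, for deformations which keep the cusps. Xu \cite{Xu} proved that the pressure metric of a bordered surface is incomplete. On the affine side, Choi--Drumm--Goldman \cite{CDG} extended the properness criterion of Goldman--Labourie--Margulis \cite{GLM} to cusps, and we rely on their theorem. Choi \cite{Choi} has shown that properness is stable under deformations with Fuchsian linear part. We recover this from a uniform inequality which we need for other purposes.

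The works \cite{Kao,BCK,BCKM} use locally H\"older potentials on countable Markov shifts. The natural potential for the Margulis invariant is not of this kind. An excursion which winds $n$ times around a cusp has Lorentzian length of order $n^2$, and it changes the weights of the neighboring symbols by an amount of order $n$. We therefore work directly on the non-compact space of affine null planes, with holomorphic functions of exponential type. This adapts the method of Ruelle \cite{Ru} and Mayer \cite{May}. Analyticity fails because of a complex critical point of the function $\sqrt x\coth\sqrt x$, which governs the length of an excursion as the cusp opens.

Throughout, $C$ and $\delta$ denote positive constants which may change from line to line.

\section{Background}

\subsection{Margulis spacetimes}

We identify $\R^3$ with $\mathfrak{sl}_2(\R)$, equipped with the form $2\tr u^2$, and $\mathsf{SO}(2,1)$ with $\mathsf{PGL}_2(\R)$. Let $\eps^2=0$. We write $(g,u)\in\mathsf G$ as the matrix $(1+\eps u)g$ over $\R[\eps]$. It has determinant $\pm1$ and is defined up to sign. The \emph{$\eps$-part} of $t_0+\eps t_1$ is $t_1$.

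We call $\gamma$ \emph{hyperbolic} if the eigenvalues of $\mathtt L_\rho(\gamma)$ have different moduli. This includes glide reflections. The larger eigenvalue $\lambda\in\R[\eps]$ of $\rho(\gamma)$ then satisfies
\begin{equation}\label{eig}
\log\lambda^2=\ell_\rho(\gamma)+\eps\alpha_\rho(\gamma),
\end{equation}
where $\ell_\rho$ is the hyperbolic translation length. This is the interpretation of $\alpha$ as the derivative of $\ell$, due to Goldman--Margulis \cite{GM}.

If $p$ is parabolic for $\rho_0$, then for $\rho$ near $\rho_0$ we define $\tau$ and $c$ by
\begin{equation}\label{tau}
\pm\tr\rho(p)=2\cosh\sqrt{\tau+\eps c}.
\end{equation}
The element $p$ is elliptic, parabolic or hyperbolic according as $\tau<0$, $\tau=0$ or $\tau>0$. In the last case $\alpha_\rho(p)=c/\sqrt\tau$. If $\tau=0$, then $c=\tr(\mathtt u_\rho(p)\log\mathtt L_\rho(p))$, and its sign is the invariant of Charette--Drumm \cite{CD2}.

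\begin{theorem}[Choi--Drumm--Goldman {\cite[Theorem 1.5]{CDG}}]\label{cdg}
Suppose that $\mathtt L_\rho$ is discrete and faithful. Then $\rho$ acts properly if and only if, possibly after changing the sign of $\mathtt u_\rho$, the following hold:
\begin{enumerate}
\item $\alpha_\rho>0$ on hyperbolic elements, and $c>0$ on parabolic elements;
\item for each union of disjoint cusp neighborhoods there is $\delta>0$ such that $\alpha_\rho\geq\delta\ell_\rho$ on the closed geodesics which avoid it.
\end{enumerate}
\end{theorem}

For a non-orientable surface one applies the cited result to the orientation preserving subgroup $\Gamma^+$, using $\alpha(\gamma^2)=2\alpha(\gamma)$.

\subsection{Local coordinates}\label{coord}

From now on we fix $\rho_0\in\M$. Let $\Sigma$ be its hyperbolic surface, and let $p_1,\dots,p_j$ represent its cusps. Near $\mathtt L_{\rho_0}$ the character variety of $\Gamma$ in $\mathsf{PGL}_2(\R)$ is an analytic manifold of dimension $3d-3$. The character variety in $\mathsf G$ is its tangent bundle.

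Let $\tau_i,c_i$ be the functions \eqref{tau} for $p_i$. The differentials $d\tau_i$ are independent. Indeed, $d\tau_i$ identifies $H^1(\langle p_i\rangle,\mathfrak{sl}_2)$ with $\R$. By Poincar\'e duality, the restriction map from $H^1(\Sigma,\mathfrak{sl}_2)$ to the cohomology of the ends is onto, because $\Gamma^+$ fixes no non-zero vector in $\mathfrak{sl}_2$.

We complete the $\tau_i$ to a coordinate system and use the induced coordinates on the tangent bundle. The $c_i$ are then among the fiber coordinates. We choose representatives $\rho$ which depend analytically on the coordinates, and we extend them to complex values of the coordinates. By the \emph{quadrant} we mean a small convex neighborhood of $\rho_0$ in the real set $\{\tau_1,\dots,\tau_j\geq0\}$. We will shrink it finitely many times.

\subsection{An auxiliary function}

Put
\[F(x):=\sqrt x\coth\sqrt x-1,\qquad\text{so that}\qquad\frac{F(x)}x=\sum_{k\geq1}\frac2{x+\pi^2k^2}.\]
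The equation $\sinh z=z$ has the root $z_*=a+ib$ with $a=2.768678\ldots$ and $b=7.497676\ldots$, see \cite{HS}. Let
\[x_*:=z_*^2/4\approx-12.137+10.379\,i,\qquad r:=0.99\pi^2.\]
Note that $0.78^2|x_*|<r<|x_*|$. The numerical information in the next lemma is needed only for the negative part of Theorem \ref{B}.

\begin{lemma}\label{F}
The function $F$ has the following properties.
\begin{enumerate}
\item $F'(x_*)=0$, $2x_*F''(x_*)=1$ and $\Re(F(x_*)/x_*)>0$.
\item $\Re\big((F(x)+2.4)/x\big)$ is positive for $|x|=r$ and negative for $x=x_*$.
\item Let $\Phi(t):=(F(t^2x_*)-F(x_*))/x_*$. For $t\geq0.78$, both $\Re\Phi(t)$ and $|\Phi(t)|$ are comparable to $\min(|t-1|,|t-1|^2)$.
\item There is $\vartheta\in(\arg x_*,\pi)$ such that on
\[\Omega:=\{|x|\leq0.995\pi^2\}\cup\{|\arg x|\leq\vartheta\}\]
both $\Re(F(x)/x)$ and $|F(x)/x|$ are comparable to $(1+|x|)^{-1/2}$, and $|F'(x)|\leq C(1+|x|)^{-1/2}$.
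\end{enumerate}
\end{lemma}

\begin{proof}
(1) The derivative of $y\coth y$ is $(\sinh2y-2y)/(2\sinh^2y)$, so $F'(x_*)=0$. Differentiating the identity $2xF'=x-F-F^2$ gives $2x_*F''(x_*)=1$. Moreover $F(x_*)=(\cosh z_*-1)/2\approx0.895+3.719\,i$, so $27<\Re(F(x_*)\bar x_*)<28$.

(2) The assertion at $x_*$ follows, since $2.4\Re x_*<-29$. Let $|x|=r$ and $\Re x=-\pi^2u$. Each term of the series for $F(x)/x$ has positive real part, so we may assume $0<u<1$. The first term has real part at least $\pi^{-2}\geq u\pi^{-2}$. For $k\geq2$,
\[\Re\frac{\pi^2}{x+\pi^2k^2}\geq\frac{k^2-u}{k^4-2uk^2+1}\geq\frac u{k^2-1},\]
where the last inequality amounts to $(1-u)(k^2-1-2u)\geq0$. Summing gives $\pi^2\Re(F(x)/x)\geq2.5u$. On the other hand $\pi^2\Re(2.4/x)=-2.4u/0.99^2>-2.5u$.

(3) We have $\Re\Phi(t)=2|z_*|^{-2}(\psi(t)-\mu)$, where
\[\psi(t):=\frac{at\sinh at-bt\sin bt}{\cosh at-\cos bt},\qquad\mu:=\psi(1)\in(1.95,1.96).\]
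By (1), $\Phi(t)=(t-1)^2+O(|t-1|^3)$. At infinity $\psi(t)\sim at$ and $\Phi(t)=O(t)$. So it suffices to show that
\[H(t):=at\sinh at-\mu\cosh at-bt\sin bt+\mu\cos bt\]
is positive for $t\geq0.78$, $t\neq1$. We know that $H(1)=H'(1)=0$, and
\begin{align*}
H'&=a\big(at\cosh at+(1-\mu)\sinh at\big)-b\big(bt\cos bt+(1+\mu)\sin bt\big),\\
H''&=a^2\big(at\sinh at+(2-\mu)\cosh at\big)+b^2\big(bt\sin bt-(2+\mu)\cos bt\big).
\end{align*}
On $[0.78,2\pi/b]$ we have $at\tanh at>2$ and $\sin bt\leq0<\cos bt$, so $H>0$. On $[0.92,3\pi/b]$ we have $\sin bt\geq0$, and $bt\tan bt>4$ wherever $\cos bt>0$. Hence $H''>0$ there, and $H>0$ except at $1$. On $[2\pi/b,0.92]$ the first term of $H'$ is less than $29$ and the subtracted term exceeds $2\pi b\cos0.62>38$. So $H$ decreases to the positive value $H(0.92)$. Finally, for $t\geq3\pi/b$ we have $y:=at>3.48$, and $H\geq(y-2)\sinh y-4-2.71y>0$ because $\sinh y\geq4y$.

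(4) The harmonic function $\Re(F(x)/x)$ is positive for $|x|<\pi^2$. By (1) and (3) it is positive on the rays through $x_*$ and $\bar x_*$. In every closed sector avoiding the negative axis, $F(x)\sim\sqrt x$ and $F'(x)\sim1/(2\sqrt x)$ at infinity. The minimum principle gives positivity for $|\arg x|\leq\arg x_*$. The asymptotics and compactness then give (4) for $\vartheta$ close to $\arg x_*$.
\end{proof}

\section{Symbolic dynamics}

In this section we code the closed geodesics by a system of contractions which survives the opening of the cusps. The combinatorics is the classical one of cutting sequences and continued fractions \cite{Se}.

\subsection{Coding of closed geodesics}

Choose an ideal triangulation of the interior of the convex core of $\Sigma$, whose sides run into the cusps or spiral towards the boundary. Lift it to the hyperbolic plane. The group $\Gamma$ acts freely on the dual trivalent tree, with finite quotient. The triangles at an ideal vertex form a bi-infinite fan, which is translated by the infinite cyclic stabilizer of the vertex. The elements of these stabilizers are called \emph{peripheral}. There are only finitely many primitive peripheral conjugacy classes.

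A \emph{flag} is a side together with a direction of crossing and a marked endpoint. Given a flag $\ff$ and $i\geq1$, cross $i$ triangles of the fan at the marked endpoint, and mark the other endpoint of the side so reached. Call the resulting flag $\ff\cdot i$. Let $V$ be a finite set of representatives of the flags modulo $\Gamma$. Whenever $\ff,\ff'\in V$ and $\ff\cdot i=\gamma\ff'$, we draw an edge $e$ from $\ff$ to $\ff'$ with label $\gamma_e:=\gamma$. A \emph{loop} is a closed path $\ee=e_1\cdots e_k$ with a base point.

\begin{lemma}\label{code}
This graph is strongly connected. The map $\ee\mapsto\gamma_{e_1}\cdots\gamma_{e_k}$ is a bijection from loops up to rotation to non-peripheral conjugacy classes. The edges fall into finitely many families. In each family the endpoints are fixed and $\gamma_e=p^n\eta$ for $n=1,2,\dots$, where $p$ generates the stabilizer of an ideal vertex.
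\end{lemma}

\begin{proof}
Non-trivial conjugacy classes correspond to closed non-backtracking paths in the quotient of the tree. The peripheral ones are those whose lift always turns around one ideal vertex. Cutting any other path at the sides where this vertex changes gives the bijection. In a finite connected trivalent graph, any two non-backtracking paths lie on a common closed non-backtracking path. This gives strong connectivity. Finally, if $p$ moves the fan of $\ff$ forward by $q$ triangles, then $\ff\cdot(i+q)=p(\ff\cdot i)$.
\end{proof}

We write $n=n_e$ for the index of $e$ in its family. We speak of a \emph{cusp} family or a \emph{funnel} family according as $p$ is parabolic or hyperbolic for $\rho_0$.

Let $\phi_\ff\in\mathsf{PGL}_2(\R)$ send the geodesic $(0,\infty)$ to the side of $\ff$, the point $0$ to the marked endpoint, and the triangle $(0,1,\infty)$ to the triangle ahead. For an edge $e$ from $\ff$ to $\ff'$ and $\rho$ near $\rho_0$, put
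\[g_e:=\phi_\ff^{-1}\rho(\gamma_e)\phi_{\ff'}.\]
At $\rho_0$ the linear part of the map attached to $\ff\cdot i$ is
\begin{equation}\label{gauss}
\xi\longmapsto\frac1{\lambda_i\xi+\mu_i},\qquad\lambda_i:=\mu_{i+1}-\mu_i,
\end{equation}
where $1=\mu_1<\mu_2<\cdots$ are the reciprocals of the successive vertices of the fan. As $p$ fixes $0$, the number $\mu_{i+q}$ is a fixed affine function of $\mu_i$. Hence $\mu_i/\lambda_i\geq2\kappa$ for some $\kappa>0$ independent of the edge.

We use the coordinate $z=\log(\xi+\kappa)$. The maps \eqref{gauss} send the half plane $\Re\xi>-\kappa$ into $\{\Re\xi\geq0,\ |\xi|\leq2\}$, so they form a bounded family in this coordinate. They preserve the interval $0\leq\xi\leq1$. On it, their derivatives in the coordinate $z$ have modulus at most
\[\frac{\lambda_i(\xi+\kappa)}{\lambda_i\xi+\mu_i}\leq\frac{1+\kappa}{1+2\kappa}<1.\]
By equicontinuity we can choose $\theta<1$ and small convex neighborhoods $K\Subset U\Subset U_1$ of this interval in the $z$-plane, with $K$ compact and $U,U_1$ open, such that all the maps send $\overline U_1$ into the interior of $K$ and have derivative less than $\theta$ in modulus on $\overline U_1$.

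Now let $\xi\in\CC[\eps]$ and $Z=z+\eps w=\log(\xi+\kappa)$. Real points $Z$ represent affine null planes. The matrix $g_e$ acts on $\xi$ by a M\"obius transformation. We define $A_e(Z)$ as the $\eps$-part of $2\log\big((g_e)_{21}\xi+(g_e)_{22}\big)$. Then
\begin{equation}\label{skew}
g_eZ=G_e(z)+\eps\big(G_e'(z)w+v_e(z)\big),\qquad A_e(Z)=a_e(z)+b_e(z)w
\end{equation}
for suitable functions $G_e,v_e,a_e,b_e$. We regard $g_e$ as a map from a copy of $U_1\times\CC$ over $\ff'$ to a copy over $\ff$. For a path $\ee=e_1\cdots e_k$ put
\[g_\ee:=g_{e_1}\cdots g_{e_k},\qquad A_\ee(Z):=\sum_{i=1}^kA_{e_i}(g_{e_{i+1}}\cdots g_{e_k}Z).\]

\subsection{Opening the cusps}

For an edge of a cusp family, let $\tau,c$ be the coordinates of its cusp and put
\[x:=n^2\tau,\qquad m_e:=(n^{-2}+|\tau|)^{-1/2},\qquad\beta_e:=cn^2F(x)/x.\]
We call the edge \emph{allowed} for a complex $\rho$ if $x\in\Omega$. An edge of a funnel family is always allowed, and for it we put $m_e:=1$ and $\beta_e:=n\alpha_\rho(p)$. In both cases let $\omega_e:=nm_e$. Thus $1/2\leq m_e\leq n$ and $m_e^2\leq\omega_e$. On the quadrant all edges are allowed.

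\begin{proposition}\label{est}
For complex $\rho$ near $\rho_0$ and every allowed edge we have $G_e(U_1)\subset K$, and on $U_1$
\begin{gather*}
|G_e'|\leq\theta,\qquad|b_e|\leq C,\qquad|v_e|+|a_e-\beta_e|\leq Cm_e,\\
\omega_e/C\leq\Re\beta_e\leq|\beta_e|\leq C\omega_e.
\end{gather*}
More precisely, in a cusp family put
\[\zeta_0:=(1+F(x))/n,\qquad\zeta_1:=cnF'(x).\]
For large $n$, the functions $G_e,b_e$ are fixed bounded holomorphic functions of $(\rho,\zeta_0,z)$, defined for $(\rho,\zeta_0)$ near $(\rho_0,0)$ and real on real arguments. The functions $v_e$ and $a_e-\beta_e$ are affine in $\zeta_1$, with coefficients of the same kind.
\end{proposition}

\begin{proof}
The bounds on $\beta_e$ follow from Lemma \ref{F}(4), since $c$ and $\alpha_\rho(p)$ are close to positive numbers. For finitely many edges the other bounds hold by continuity. So let $n$ be large, and write $g_e=P^nQ$.

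In a cusp family $P=\pm\exp X$ with $X^2=\hat\tau:=\tau+\eps c$. Therefore
\[g_e=\pm S\,M(\zeta),\qquad M(\zeta):=(X+\zeta)Q,\]
where
\[S=\frac{\sinh(n\sqrt{\hat\tau})}{\sqrt{\hat\tau}},\qquad\zeta=\sqrt{\hat\tau}\coth(n\sqrt{\hat\tau})=\zeta_0+\eps\zeta_1.\]
The $\eps$-part of $2\log S$ is $\beta_e$. By Lemma \ref{F}(4), $|\zeta_0|\leq C/m_e$ and $|\zeta_1|\leq Cm_e$. In particular $\zeta_0$ is small.

In a funnel family let $\lambda$ be the larger eigenvalue of $P$, and let $\Pi_\pm$ be its spectral projections. The same factorization holds with $S=\lambda^n$, $\zeta=\lambda^{-2n}$ and $M(\zeta)=(\Pi_++\zeta\Pi_-)Q$. Both parts of $\zeta$ are exponentially small.

In either case, the linear part of $M(0)$ at $\rho_0$ has rank one. It is proportional to the limit along the family of the matrices
\[\begin{pmatrix}0&1/\mu_i\\\lambda_i/\mu_i&1\end{pmatrix}.\]
So on $\Re\xi>-\kappa$ it has non-vanishing denominator, and it acts as a constant map with value in $[0,1]$. All the assertions follow by computing \eqref{skew} with $M(\zeta)$ in place of $g_e$. This does not change the M\"obius map, and it changes $A_e$ by $\beta_e$.
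\end{proof}

Let $\rho$ be in the quadrant and let $\ee$ be a loop of length $k$, with conjugacy class $\gamma$. By \eqref{skew} the map $g_\ee$ has a unique fixed point $Z_\ee$, which is real and attracting. Thus $\gamma$ is hyperbolic, and by \eqref{eig}
\begin{equation}\label{period}
e^{-\ell_\rho(\gamma)}\leq\theta^k,\qquad A_\ee(Z_\ee)=\alpha_\rho(\gamma)=:\alpha_\rho(\ee).
\end{equation}

\subsection{Uniform positivity}

\begin{proposition}\label{pos}
For all $\rho$ in the quadrant and all loops $\ee=e_1\cdots e_k$,
\[\delta\sum_i\omega_{e_i}\leq\alpha_\rho(\ee)\leq C\sum_i\omega_{e_i}.\]
Moreover, $\M$ coincides with the quadrant near $\rho_0$.
\end{proposition}

\begin{proof}
Write $Z_{i-1}=g_{e_i}Z_i$ for the periodic orbit, with indices modulo $k$. By Proposition \ref{est},
\begin{equation}\label{wbound}
|w_i|\leq C\sum_{l\geq0}\theta^lm_{e_{i+l+1}}.
\end{equation}
The upper bound follows.

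For the lower bound take a large number $N$. In this proof the constants $C$ do not depend on $N$. Call $e$ \emph{small} if $\omega_e\leq N^2$ at $\rho_0$, and \emph{big} otherwise. There are finitely many small edges, and they satisfy $m_e\leq N$. If all $\tau_i\leq N^{-2}$, then the big edges satisfy $\omega_e\geq N^2/2$. Fix a connecting path from each vertex to each vertex. For large $N$ these paths consist of small edges.

A geodesic which goes deep into a cusp crosses many consecutive sides of a fan. So the loops of small edges avoid a union of cusp neighborhoods of $\Sigma$. By Theorem \ref{cdg} and \eqref{period}, they satisfy $\alpha_{\rho_0}(\ee)\geq2\delta_Nk$ for some $\delta_N>0$. By contraction, their periodic orbits depend continuously on $\rho$, uniformly in the loop. After shrinking the quadrant we get
\begin{equation}\label{small}
\alpha_\rho(\ee)\geq\delta_Nk\quad\text{for all loops of $k$ small edges.}
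\end{equation}

Next let $\ee$ be any path of $k$ small edges. Let $Z,Z^*$ be real points over $K$, and put $R:=N+|w|+|w^*|$. Along both orbits the $w$-coordinates are $O(R)$. After $l$ steps the $z$-coordinates differ by $O(\theta^l)$. By \eqref{skew} and Cauchy's estimates, the $w$-coordinates then differ by $O(R(l+1)\theta^l)$. Summing over $l$ gives $|A_\ee(Z)-A_\ee(Z^*)|\leq CR$. Now close up $\ee$ by a connecting path, and take $Z^*$ on the resulting periodic orbit, where $|w^*|\leq CN$. From \eqref{small} we obtain
\begin{equation}\label{run}
A_\ee(Z)\geq\delta_Nk-C(N+|w|).
\end{equation}

Finally, consider a loop with at least one big edge and with $k_0$ small edges. Apply \eqref{run} to each maximal run of small edges, and Proposition \ref{est} to each big edge. By \eqref{wbound}, the sum of $|w_i|$ over the positions adjacent to big edges is at most $C\sum_{\rm big}(N+m_e)$. Hence
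\[\alpha_\rho(\ee)\geq\delta_Nk_0+\sum_{\rm big}\big(\omega_e/C-C(N+m_e)\big).\]
For big edges $N+m_e\leq3\sqrt{\omega_e}$. Fixing $N$ large proves the lower bound.

For $\rho$ in the quadrant, every non-trivial element is hyperbolic or parabolic. So $\mathtt L_\rho$ is faithful. It is discrete by Nielsen's theorem, being non-elementary without elliptic elements. The word length of $\gamma_e$ is $O(n_e)$, so $\ell_\rho(\ee)\leq C\sum n_{e_i}$ is bounded by a multiple of $\alpha_\rho(\ee)$. The peripheral elements have positive invariants, because the $c_i$ and the invariants of the funnels stay positive. Thus $\rho\in\M$ by Theorem \ref{cdg}. Conversely, if some $\tau_i<0$, then $p_i$ is elliptic and $\mathtt L_\rho$ cannot be discrete and faithful.
\end{proof}

\section{Deformation theory}

\subsection{The transfer operator}

For $\rho$ in the quadrant and $s>0$ put
\[\Lambda(s):=\limsup_{k\to\infty}\Big(\sum_{\text{loops of length }k}e^{-s\alpha_\rho(\ee)}\Big)^{1/k}.\]
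Concatenating two distinct loops of the same length at the same vertex gives $2^l$ loops with $\alpha_\rho\leq Cl$. So there is $s_0>0$ with $\Lambda(s_0)>1$ throughout the quadrant.

To treat the intersection we use two representations $\rho,\tilde\rho$ near $\rho_0$. Objects attached to $\tilde\rho$ carry a tilde. For $Y=(Z,\tilde Z)$ we write $g_eY=(g_eZ,\tilde g_e\tilde Z)$. Let
\[W:=\exp(B|w|+|\tilde w|),\]
where $B$ is a large constant. Let $\cH$ be the Hilbert space of holomorphic functions $f$ on $V\times(U\times\CC)^2$ such that $f/W$ is square integrable. The polynomials are dense in $\cH$. By the mean value inequality, $|f|\leq C\|f\|W$ over $K^2$. Define
\[\cL_ef(Y):=e^{-sA_e(Z)}f(g_eY)\]
over the endpoint of $e$, and $\cL_ef:=0$ over the other vertices. Put
\[\cL:=\sum_e\cL_e,\qquad\cL^A:=\sum_eA_e(Z)\cL_e,\qquad\cL^{\tilde A}:=\sum_e\tilde A_e(\tilde Z)\cL_e.\]
We write $\cL_s$ when we need to show $s$. The functions of $Z$ alone form an invariant subspace. We call the restriction of $\cL$ to it the \emph{reduced operator}. It does not depend on $\tilde\rho$.

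\begin{lemma}\label{norm}
There is a complex neighborhood of $\rho_0$ with the following property. Let $s$ range over a bounded subset of $\{\Re s\geq s_0\}$, and let $B$ be large enough. Let $\rho,\tilde\rho$ be in the neighborhood, and assume that $\rho$ is real or that $\Im s$ is small. If $e$ is allowed for $\rho$ and $\tilde\rho$, then $\cL_e$, $A_e\cL_e$ and $\tilde A_e\cL_e$ have trace norm at most $Ce^{-\delta\omega_e}$. They depend holomorphically on $(s,\rho,\tilde\rho)$.
\end{lemma}

\begin{proof}
Fix $\theta<\theta_1<\theta_2<1$, and choose $B$ with $|sb_e|+\theta B\leq\theta_1B$ for all allowed edges. By Proposition \ref{est}, on $(U_1\times\CC)^2$ we have
\begin{equation}\label{point}
|\cL_ef|\leq C\|f\|\exp\big(-\Re(s\beta_e)+Cm_e+C_0\tilde m_e\big)\,W^{\theta_1},
\end{equation}
where $C_0$ does not depend on $s$ or $B$. Also $\Re(s\beta_e)\geq\delta_0nm_e$, where $\delta_0$ depends only on $s_0$. For large $n$ the term $Cm_e$ is less than a quarter of this. The same holds for $C_0\tilde m_e$. Indeed, $\tilde m_e=1$ in a funnel family, while in a cusp family $\tilde m_e\leq n$ and $m_e\geq4C_0/\delta_0$ once $n$ is large and $\tau$ is small.

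So the three operators map $\cH$, with norm at most $Ce^{-\delta\omega_e}$, into the analogous space defined by $U_1$ and $W^{\theta_2}$. They do so holomorphically in the parameters. The inclusion of that space into $\cH$ is of trace class. In fact, it is a tensor product of restrictions from the Bergman space of $U_1$ to that of $U$, and of maps which are diagonal on the monomials $w^l$ or $\tilde w^l$ with singular values $\theta_2^{l+1}$.
\end{proof}

Now let $\rho,\tilde\rho$ be in the quadrant. For a loop $\ee$ of length $k$, filter $\cH$ by the order of vanishing at the fixed point of $g_\ee$. The subspaces of this filtration have finite codimension and are invariant under $\cL_{e_k}\cdots\cL_{e_1}$. Over the base vertex their intersection is zero. So the trace is the sum of the traces on the successive quotients. By \eqref{skew} and \eqref{period} this gives
\begin{equation}\label{trace}
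\tr(\cL_{e_k}\cdots\cL_{e_1})=\frac{e^{-s\alpha_\rho(\ee)}}{(1-\chi)^2(1-\tilde\chi)^2},
\end{equation}
where $\chi,\tilde\chi\in[-\theta^k,\theta^k]$ are the two multipliers. An extra factor $\tilde A_{e_k}$ multiplies the trace by its value at the fixed point. Paths which are not closed have trace zero.

The spectral radius of a trace class operator $T$ is $\limsup|\tr T^k|^{1/k}$. Hence for real $s\geq s_0$ the spectral radius of $\cL_s$ is $\Lambda(s)$. The same holds for the reduced operator. For complex $s$ the spectral radius is at most $\Lambda(\Re s)$. In particular $\Lambda$ is finite, positive and continuous. By Proposition \ref{pos},
\begin{equation}\label{decr}
\Lambda(s+t)\leq e^{-\delta t}\Lambda(s)\qquad(t\geq0).
\end{equation}
So there is a unique $h>s_0$ with $\Lambda(h)=1$. We will see in Proposition \ref{count} that it is the entropy.

\subsection{The leading eigenvalue}

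Let $\mathcal R:=V\times((K\cap\R)\times\R)^2$. Call a subset of $\mathcal R$ \emph{invariant} if every $g_e$ maps it into itself. By strong connectivity, each non-empty closed invariant set contains all fixed points of loops. So there is a smallest such set $\mathcal X$.

\begin{proposition}\label{PF}
Let $s\geq s_0$ be real. Then $\Lambda=\Lambda(s)$ is an algebraically simple eigenvalue of $\cL_s$. Its eigenfunction $f$ depends only on $Z$ and is positive on $\mathcal R$. Its eigenfunctional is a positive measure $\nu$ with support $\mathcal X$, such that $\nu(W)<\infty$ and $\cL_s^*\nu=\Lambda\nu$ as measures. If $\Lambda$ is an eigenvalue of $\cL_{s+iy}$, then $y\alpha_\rho(\ee)\in2\pi\mathbb Z$ for every loop.
\end{proposition}

\begin{proof}
The functions vanishing on $\mathcal X$ form a closed subspace which is invariant under every $\cL_e$. If we repeat the computation of \eqref{trace} on it, the term of order zero is missing. So the trace of a loop of length $k$ is $O(\theta^ke^{-s\alpha_\rho(\ee)})$, and $\cL_{s+iy}$ has spectral radius at most $\theta\Lambda$ on this subspace. Thus no eigenfunction of $\cL_{s+iy}$ with eigenvalue $\Lambda$ vanishes identically on $\mathcal X$.

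The functions which are non-negative on $\mathcal R$ form a closed pointed cone whose span contains the polynomials. The Krein--Rutman theorem, applied to the reduced operator, gives an eigenfunction $f\geq0$ with eigenvalue $\Lambda$. Its zero set in $\mathcal R$ is closed and invariant and does not contain $\mathcal X$. So it is empty.

Fix $Y\in\mathcal X$. For $\lambda>\Lambda$ consider the measure $\sum_{k\geq0}\lambda^{-k}(\cL^*)^k\delta_Y$. As in \eqref{point} we have $\cL W=O(W^{\theta_1})$. Moreover $W^{\theta_1}\leq4\cosh(\theta_1Bw)\cosh(\theta_1\tilde w)$ on $\mathcal R$, and this last function lies in $\cH$. Hence $W$ has finite integral. The integral tends to infinity as $\lambda\downarrow\Lambda$, since $f\leq CW$. Normalize it to be one, and take a vague limit $\nu$. The integrals of continuous functions which are $o(W)$ converge. Therefore $\cL^*\nu=\Lambda\nu$ and $\nu(W)\leq1$. Also $\nu(\cL W)=\Lambda$, so $\nu\neq0$. The support of $\nu$ is invariant and lies in $\mathcal X$, so it equals $\mathcal X$.

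Suppose that $\cL_{s+iy}\varphi=\Lambda\varphi$ with $\varphi\neq0$. Then $\cL_s|\varphi|\geq\Lambda|\varphi|$ on $\mathcal R$. Integrating against $\nu$ shows that equality holds on $\mathcal X$. So the zero set of $\varphi$ in $\mathcal X$ is invariant, and hence empty. By equality in the triangle inequality, $e^{-iyA_e(Z)}\varphi(g_eY)$ and $\varphi(Y)$ have the same argument on $\mathcal X$. Going around a loop gives the last assertion.

For $y=0$ we have shown that no eigenfunction vanishes at a point of $\mathcal X$. So the eigenspace is a line. There is no Jordan block, because $\nu(f)>0$.
\end{proof}

We normalize $\nu(f)=1$, so that the spectral projection is $\Pi=f\otimes\nu$. By perturbation theory $\Lambda$ and $\Pi$ are locally analytic functions of the operator. By \eqref{decr},
\begin{equation}\label{deriv}
\nu(\cL^Af)=-\Lambda'(s)>0.
\end{equation}

\subsection{Deformation of the Margulis invariants}

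Without cusps, the second part of the next proposition is due to Ghosh \cite{Gh1,Gh2}. The idea of using the invariants of products of high powers comes from the work on isospectrality, see Charette--Drumm \cite{CD1}.

\begin{proposition}\label{rigid}
Let $\rho$ be in the quadrant.
\begin{enumerate}
\item The invariants $\alpha_\rho(\gamma)$ of the non-peripheral elements do not lie in a discrete subgroup of $\R$.
\item If $\vv$ is a tangent vector at $\rho$ and $\partial_\vv\alpha(\gamma)=0$ for all non-peripheral $\gamma$, then $\vv=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma^+$ be non-peripheral, and write $\ell,\alpha$ for its invariants. Choose $\eta\in\Gamma^+$ which does not commute with $\gamma$. In an eigenbasis of $\rho(\gamma)$ over $\R[\eps]$, the entries $\eta_{ij}$ of $\rho(\eta)$ are all invertible, because $\mathtt L_\rho$ is discrete and faithful. For large $n$ the element $\gamma^n\eta$ is non-peripheral, since its axis in the tree follows that of $\gamma$ for a long time. Its trace is $\eta_{11}\lambda^n+\eta_{22}\lambda^{-n}$. So the logarithm of the square of its larger eigenvalue is
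\[n\log\lambda^2+\log\eta_{11}^2+2\eta_{12}\eta_{21}\eta_{11}^{-2}\lambda^{-2n}+O(ne^{-2n\ell}).\]
Since $\lambda^{-2n}=e^{-n\ell}(1-\eps n\alpha)$, taking $\eps$-parts gives
\begin{equation}\label{expand}
\alpha_\rho(\gamma^n\eta)=n\alpha+k_0+(k_1+k_2n\alpha)e^{-n\ell}+O(e^{-3n\ell/2}),\qquad k_2\neq0.
\end{equation}
The second differences of this sequence tend to zero and are eventually non-zero. This proves (1).

The expansion is uniform on a complex neighborhood of $\rho$, so we may differentiate it. Under the hypothesis of (2) we get
\[0=\partial_\vv k_0-\big(k_2\alpha n^2\,\partial_\vv\ell+O(n)\big)e^{-n\ell}.\]
Hence $\partial_\vv\ell=0$. By passing to squares, the same holds for non-peripheral $\gamma\notin\Gamma^+$. By \eqref{eig}, the trace $\tr\rho(\gamma)\in\R[\eps]$ is stationary along $\vv$ for every non-peripheral $\gamma$. Here we have lifted $\rho$ to matrices. The identity
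\[\tr\rho(p)\tr\rho(\gamma^n)=\tr\rho(p\gamma^n)+\tr\rho(p\gamma^{-n})\qquad(\gamma\in\Gamma^+)\]
with $n$ large extends this to peripheral $p$. At an irreducible representation, finitely many traces give local coordinates on the linear character variety. These traces and their $\eps$-parts give coordinates on its tangent bundle. Therefore $\vv=0$.
\end{proof}

\section{Properties of the pressure metric}

\subsection{Entropy and intersection}

We follow the Tauberian method of Parry--Pollicott \cite{PP}.

\begin{proposition}\label{count}
Let $\rho,\tilde\rho$ be in the quadrant and let $\Lambda(h)=1$. Then $\#R_T(\rho)\sim e^{hT}/(hT)$, so that $h=h(\rho)$. The limit defining $I(\rho,\tilde\rho)$ exists, and at $s=h$
\begin{equation}\label{I}
I(\rho,\tilde\rho)=\frac{\nu(\cL^{\tilde A}f)}{\nu(\cL^Af)}=\frac{\tr(\Pi\cL^{\tilde A})}{\tr(\Pi\cL^A)}.
\end{equation}
\end{proposition}

\begin{proof}
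Let $D(s):=\sum\alpha_{\tilde\rho}(\gamma)e^{-s\alpha_\rho(\gamma)}$, where the sum is over the primitive non-peripheral classes. For $\Re s>h$, expand
\[\tr\big(\cL^{\tilde A}(1-\cL)^{-1}\big)=\sum_{k\geq1}\tr(\cL^{\tilde A}\cL^{k-1})\]
by \eqref{trace}. If we drop the denominators and keep only the primitive loops, then summing over rotations gives exactly $D(s)$. Along a periodic orbit $|\tilde A_e|\leq C\sum_in_{e_i}^2\leq C\alpha_\rho(\ee)^2$, by \eqref{wbound} and Proposition \ref{pos}. So the error caused by the denominators converges when $\theta\Lambda(\Re s)<1$, and the sum over proper powers converges when $\Re s>h/2$. Thus the trace differs from $D(s)$ by a function which is holomorphic for $\Re s>h-\delta$.

By Propositions \ref{PF} and \ref{rigid}(1), the operator $1-\cL_s$ is invertible on the line $\Re s=h$ except at $s=h$. There, by \eqref{deriv}, the trace has at most a simple pole, whose residue $I$ is the right hand side of \eqref{I}. The Wiener--Ikehara theorem gives
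\[\sum_{R_T(\rho)}\alpha_{\tilde\rho}(\gamma)=(I+o(1))\frac{e^{hT}}h.\]
By partial summation $\sum_{R_T(\rho)}\alpha_{\tilde\rho}/\alpha_\rho=(I+o(1))e^{hT}/(hT)$. The finitely many peripheral classes do not affect this. If $\tilde\rho=\rho$, then $\mathcal X$ lies in the diagonal and $I=1$. Both assertions follow.
\end{proof}

Since $\rho_0$ was arbitrary, this proves Theorem \ref{C}.

\begin{proposition}\label{reg}
The function $h$ is smooth on the quadrant, and $I$ is smooth on its square. The function $h$, and the restrictions to the diagonal of $J$ and of its derivatives of order at most two, are of Gevrey class $2$. They are analytic along the stratum $\{\tau_1=\dots=\tau_j=0\}$.
\end{proposition}

\begin{proof}
Consider a real point $(s,\rho,\tilde\rho)$ with $s$ near $h(\rho_0)$. The edge $e$ stays allowed on the complex ball of radius $\delta/n^2$ around it. By Lemma \ref{norm} and Cauchy's estimates, the derivatives of order $k$ of $\cL_e$ have trace norm at most $C^{k+1}k!\,n^{2k}e^{-\delta n}$. So $\cL$ is smooth up to the boundary. The same balls are available around the nearby complex points at which all $\tau_i,\tilde\tau_i$ vanish. So $\cL$ and all its derivatives are analytic along the stratum.

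If $\tilde\rho=\rho$, we can take the larger radius $\delta/m_e^2$. Indeed, $x$ then moves by at most $\delta(1+x)$. So it stays in $\Omega$, and $\omega_e$ changes by a bounded factor. At such a point the derivatives of order $k$ of $\cL$ are bounded by
\[C^{k+1}k!\sum_em_e^{2k}e^{-\delta\omega_e}\leq C^{k+1}k!\sum_e\omega_e^ke^{-\delta\omega_e}\leq C_1^{k+1}(k!)^2,\]
because $\omega_e\geq n/2$. All these statements also hold for $\cL^A$ and $\cL^{\tilde A}$.

Now $h$ is defined implicitly by $\Lambda=1$, with $\Lambda'\neq0$, and $I$ is given by \eqref{I}. Both $\Lambda$ and $\Pi$ are analytic functions of $\cL$. The smooth, analytic and Gevrey classes are stable under differentiation, composition and implicit functions \cite{Ko}. In the Gevrey case this rests on pointwise estimates of derivatives, so it holds up to the boundary. The proposition follows.
\end{proof}

\subsection{The kernel of the pressure form}

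In place of the usual variance formula and Liv\v sic theorem we use relative entropy.

\begin{proposition}\label{null}
We have $J\geq1$ on the square of the quadrant, and $\PP$ is positive semidefinite. If $\PP_{\rho_0}(\vv,\vv)=0$, then $\partial_\vv(h\,\alpha(\gamma))=0$ for all non-peripheral $\gamma$.
\end{proposition}

\begin{proof}
Let $f$ and $\tilde f$ be the positive eigenfunctions of the reduced operators of $\rho$ and $\tilde\rho$, at $s=h$ and $s=\tilde h$ respectively. We normalize them to depend smoothly on the representation. For a path $\ee$ put
\[p_\ee(Z):=e^{-hA_\ee(Z)}f(g_\ee Z)/f(Z),\]
and define $\tilde p_\ee(\tilde Z)$ in the same way. Both are probability vectors on the paths of a given length which end at a given vertex. The probability measure $\mu:=f\nu$ is stationary for the Markov chain which moves $Y$ to $g_eY$ with probability $p_e(Z)$.

All moments of $|w|$, $|\tilde w|$ and $n_e$ for this stationary chain are bounded, uniformly near $(\rho_0,\rho_0)$. For $n_e$ this follows from Lemma \ref{norm}. For the other two it holds because $f=O(W^{\theta_1})$ and $\nu(\cosh(\theta_2Bw)\cosh(\theta_2\tilde w))$ is bounded.

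We also have $|\log f|\leq C(1+|w|)$ on $\mathcal R$. For the lower bound on $f$, fix one incoming edge at each vertex and iterate $f(Z)\geq e^{-hA_e(Z)}f(g_eZ)$. Then $|w|$ decreases geometrically until it is bounded. The same holds for $\tilde f$. So $\log f$ and $\log\tilde f$ are integrable, and by stationarity they cancel in the following integral. Using \eqref{deriv} and \eqref{I} we find
\begin{equation}\label{KL}
\int\sum_{|\ee|=k}p_\ee(Z)\log\frac{p_\ee(Z)}{\tilde p_\ee(\tilde Z)}\,d\mu=k\,h\,|\Lambda'(h)|\,\big(J(\rho,\tilde\rho)-1\big).
\end{equation}
The integrand is non-negative, so $J\geq1$. As $J=1$ on the diagonal, we get $dJ=0$ and $\PP\geq0$ at its interior points. By continuity this holds at all its points.

Suppose now that $\PP_{\rho_0}(\vv,\vv)=0$. At a corner neither $\vv$ nor $-\vv$ need point into the quadrant. We therefore choose $\vv_0$ such that
\[\rho:=\rho_0+t\vv_0,\qquad\tilde\rho:=\rho+t\vv\]
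both lie in the quadrant for small $t>0$. By Taylor's formula $J(\rho,\tilde\rho)-1=o(t^2)$.

By Proposition \ref{est} and Cauchy's estimates, $|G_e-\tilde G_e|\leq Cn^2t$ and $|v_e-\tilde v_e|\leq Cn^3t$. So one step $Y\mapsto Y_1$ of the chain satisfies
\begin{align*}
|z_1-\tilde z_1|&\leq\theta|z-\tilde z|+Cn^2t,\\
|w_1-\tilde w_1|&\leq\theta|w-\tilde w|+C\big(|z-\tilde z|+n^2t\big)\big(|w|+n\big).
\end{align*}
Stationarity gives first $\|z-\tilde z\|_{L^2(\mu)}=O(t)$, and then $\|w-\tilde w\|_{L^1(\mu)}=O(t)$.

Let $\ee$ be a loop representing $\gamma$. The mass of $\mu$ over its base vertex is bounded below. So over that vertex there is a set $E_t$, with $\mu(E_t)\geq\delta$, on which $|w|\leq C$ and $|z-\tilde z|+|w-\tilde w|\leq Ct$. Fix $l\geq1$. By \eqref{KL} and Pinsker's inequality, $p_{\ee^l}(Z)-\tilde p_{\ee^l}(\tilde Z)=o(t)$ at some point of $E_t$. Since $p_{\ee^l}$ is bounded below on $E_t$, at that point
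\[\log p_{\ee^l}(Z)-\log\tilde p_{\ee^l}(\tilde Z)=o(t).\]
On the other hand, $g_{\ee}^lZ$ and $A_{\ee^l}(Z)-l\alpha_\rho(\gamma)$ are holomorphic in $(\rho,Z)$. They are locally bounded uniformly in $l$, because the iterates converge exponentially to the fixed point. Hence $\log p_{\ee^l}(Z)+lh\alpha_\rho(\gamma)$ is Lipschitz in $(\rho,Z)$ on bounded real sets, uniformly in $l$. It follows that
\[l\,\big|\tilde h\alpha_{\tilde\rho}(\gamma)-h\alpha_\rho(\gamma)\big|\leq Ct+o(t),\]
with $C$ independent of $l$. Divide by $t$, let $t\to0$, and then let $l\to\infty$.
\end{proof}

\subsection{The metric on the multiverse with cusps}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{pos} gives the charts of a manifold with corners. Propositions \ref{count} and \ref{reg} give the existence and the regularity of $h$ and $\PP$.

Rescaling $\mathtt u_\rho$ by $t$ multiplies $\alpha$ by $t$, divides $h$ by $t$, and does not change $J$. So the rescaling vector lies in the kernel of the semidefinite form $\PP$. Conversely, let $\PP(\vv,\vv)=0$. After subtracting a multiple of the rescaling vector we have $\partial_\vv h=0$. Then $\vv=0$ by Propositions \ref{null} and \ref{rigid}(2).

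Finally, the rescaling vector is tangent to every stratum, and $dh$ does not vanish on it. Hence $\M_k$ is a smooth hypersurface which is transverse to all the strata and to the kernel of $\PP$. It meets each stratum in an analytic submanifold.
\end{proof}

\subsection{Failure of analyticity}

We compare the entropy with that of a truncated system, for complex values of $\tau$. The gluing in Step 4 is modelled on the Ramis--Sibuya argument from the theory of Gevrey asymptotics.

\begin{proof}[Proof of Theorem \ref{B}]
The positive assertion is in Proposition \ref{reg}. Suppose that $\rho_0$ has a cusp, and that $h$ or $\PP$ is of Gevrey class $g<2$ near $\rho_0$.

\smallskip
\emph{Step 1: reduction to one variable.} In either case, the differential $\varpi$ of $-\log h$ along the fibers of $\rho\mapsto\mathtt L_\rho$ is of class $g$. Indeed, $I(\rho,\cdot)$ is linear on the fiber of $\rho$, and $J(\rho,\cdot)$ is critical at $\rho$. In fiber coordinates this gives $\partial_i\partial_j(1/h)=-\PP_{ij}/h$. By the symmetry of third derivatives,
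\[\varpi_k\PP_{ij}-\varpi_j\PP_{ik}=\partial_j\PP_{ik}-\partial_k\PP_{ij}.\]
On a fiber $\PP$ has rank $3d-4\geq2$. So this linear system determines $\varpi$ as an analytic function of $\PP$ and its first derivatives.

The function $hc_1$ is not constant near $\rho_0$ in its fiber, since otherwise $1/h$ would be linear and $\PP$ would vanish there. Choose points $\rho_1,\rho_2$ of this fiber, close to $\rho_0$, at which $hc_1$ takes values $\sigma_1<\sigma_2$. Let $\rho_i(\tau)$ be obtained from $\rho_i$ by changing the coordinate $\tau_1$ from $0$ to $\tau$. Integrating $\varpi$ along segments shows that
\[q(\tau):=\log h(\rho_1(\tau))-\log h(\rho_2(\tau))\]
is of Gevrey class $g$ for small $\tau\geq0$.

\smallskip
\emph{Step 2: truncation.} Fix one of the two paths, write $c=c_1$, and use the reduced operator. For $N\leq\infty$, let $\cL^{(N)}$ be the sum of the $\cL_e$ in which the edges of the first cusp with $n>N$ are omitted. As $\Omega$ is star-shaped, $\cL^{(N)}$ is holomorphic for small $\tau$ with $N^2\tau$ in the interior of $\Omega$. For $N=\infty$ this means $|\arg\tau|<\vartheta$.

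By Lemma \ref{norm}, $\cL^{(N)}$ tends to the operator of $\rho_i$ as $\tau\to0$ and $N\to\infty$, uniformly for complex $s$ near $h(\rho_i)$. So its eigenvalue near $1$ equals $1$ for a unique $s=h_N(\tau)$ near $h(\rho_i)$. The function $h_N$ is holomorphic, and $h_\infty$ extends the entropy. Let $N<N'\leq\infty$, and let $E$ be $\cL^{(N')}-\cL^{(N)}$ evaluated at $s=h_{N'}(\tau)$. First order perturbation theory gives
\begin{equation}\label{pert}
h_{N'}(\tau)-h_N(\tau)=\frac{\nu(Ef)}{|\Lambda'|}+o(\|E\|)\qquad(\tau\to0,\ N\to\infty),
\end{equation}
where $f,\nu,\Lambda'$ belong to $\rho_i$. By the second part of Proposition \ref{est}, the estimate \eqref{point} takes here the sharper form
\begin{equation}\label{sharp}
\|\cL_e\|\leq C\exp\big(-\Re(scF(n^2\tau)/\tau)+C|\zeta_1|\big).
\end{equation}
Let $q_N$ be the difference of the functions $\log h_N$ of the two paths, and write $q=q_\infty$. We use $q_N$ on the annulus
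\[\mathcal A_N:=\{r/(N+1)^2<|\tau|\leq r/N^2\}.\]

\smallskip
\emph{Step 3: the contribution of the critical point.} Let $\tau=x_*/M^2$ for a large integer $M$, and let $N$ be such that $\tau\in\mathcal A_N$. We claim that
\begin{equation}\label{lower}
|q(\tau)-q_N(\tau)|=\exp\big(-\sigma_1M^2\Re(F(x_*)/x_*)+o(M^2)\big).
\end{equation}
For an omitted edge write $n=M+l=tM$. Then $t\geq0.78$, and
\[\big(F(n^2\tau)-F(x_*)\big)/\tau=M^2\Phi(t).\]
The function $tF'(t^2x_*)$ is bounded and vanishes at $t=1$, so $|\zeta_1|\leq C|l|$. Take $s=h_\infty(\tau)$, so that $sc\to\sigma_i>0$. By \eqref{sharp} and Lemma \ref{F}(3), for large $M$,
\[\big\|e^{scF(x_*)/\tau}\cL_e\big\|\leq C\exp\big(-\delta|l|\min(|l|,M)+C|l|\big)\leq C_1e^{-|l|}.\]
For fixed $l$ and $M\to\infty$, Lemma \ref{F}(1) gives
\[M^2\Phi(t)\to l^2,\qquad\zeta_0\to0,\qquad\zeta_1\to cl.\]
All these limits are real. By Proposition \ref{est}, the operator $e^{scF(x_*)/\tau}\cL_e$ therefore converges in norm to a weighted composition operator which has a real map and a positive weight on the real points. By dominated convergence, $e^{scF(x_*)/\tau}E$ converges in norm to the sum $E_\infty$ of these operators over $l\in\mathbb Z$ and over the families of the first cusp. Proposition \ref{PF} gives $\nu(E_\infty f)>0$.

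By \eqref{pert}, for the $i$-th path $|h_\infty-h_N|$ has the size \eqref{lower} with $\sigma_i$ in place of $\sigma_1$. Since $\Re(F(x_*)/x_*)>0$ and $\sigma_1<\sigma_2$, the first path dominates. This proves the claim.

\smallskip
\emph{Step 4: a conflicting upper bound.} Let $T_N$ be the Taylor polynomial of $q$ at $0$ of degree $N^2$. Call a quantity \emph{negligible} if it is $O(e^{-aN^2})$ for every $a>0$. For small $\tau\geq0$ we have $|q^{(k)}|/k!\leq C^{k+1}k^{(g-1)k}$, with $g-1<1$. Hence on the disk $|\tau|\leq2r/N^2$ the polynomials $T_N$ are uniformly bounded, and $T_N-T_{N-1}$ is negligible. By Taylor's formula, $q-T_N$ is negligible on $[0,2r/N^2]$. This difference is bounded and holomorphic in the part of the disk where $|\arg\tau|<\vartheta$. The two constants theorem, applied in the variable $N^2\tau$, shows that
\begin{equation}\label{negl}
q-T_N\ \text{ is negligible on }\ \mathcal A_N\cap\{|\arg\tau|\leq\arg x_*\}.
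\end{equation}

Consider the functions
\[H_N(\tau):=\big(T_N(\tau)-q_N(\tau)\big)\exp(-2.4\,\sigma_1/\tau),\]
which are holomorphic for $0<N^2|\tau|<0.995\pi^2$. Let $x=N^2\tau$ lie in a fixed thin annulus around the circle $|x|=r$. By \eqref{pert}, \eqref{sharp} and Lemma \ref{F}(2),
\[|H_N-H_{N-1}|\leq\exp\Big(-\sigma_1N^2\Re\frac{F(x)+2.4}x+o(N^2)\Big)\leq Ce^{-\delta N^2}.\]
Here the second path contributes less than this bound, because $\Re(F(x)/x)>0$.

Split the Laurent series of $H_N-H_{N-1}$ as $j_N^++j_N^-$, where $j_N^+$ extends holomorphically inside the thin annulus, and $j_N^-$ extends outside it and vanishes at infinity. By Cauchy's formula both are $O(e^{-\delta N^2})$, after a slight narrowing of the annulus. Fix a large $N_0$. The formula
\[H:=H_N-\sum_{N_0<k\leq N}j_k^++\sum_{k>N}j_k^-\quad\text{on }\mathcal A_N\]
defines a single holomorphic function on a punctured disk, because consecutive expressions agree near their common circle. The differences $H-H_N$ are uniformly bounded on $\mathcal A_N$. In particular $|H|\leq Ce^{C/|\tau|}$.

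On $\mathcal A_N$ the omitted edges satisfy $\omega_e\geq\delta nN$. So by Lemma \ref{norm} and \eqref{pert}, $q-q_N=O(e^{-\delta N^2})$ on $\mathcal A_N\cap\{|\arg\tau|\leq\arg x_*\}$. Together with \eqref{negl}, this shows that $H$ is bounded on a sector $|\arg\tau|\leq\pi/2+\delta'$ with $\delta'>0$ small. The complementary sector has opening less than $\pi$. By the Phragm\'en--Lindel\"of theorem in the variable $1/\tau$, the function $H$ is bounded there too. Hence the $H_N$ are uniformly bounded on $\mathcal A_N$.

At $\tau=x_*/M^2$, using \eqref{negl} once more, we obtain
\[|q(\tau)-q_N(\tau)|\leq C\exp\big(\sigma_1M^2\Re(2.4/x_*)\big).\]
Comparison with \eqref{lower} gives $\Re\big((F(x_*)+2.4)/x_*\big)\geq0$. This contradicts Lemma \ref{F}(2).
\end{proof}

\end{document}
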